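\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill$\Box$\bigskip}
\newcommand{\za}{\alpha}
\newcommand{\zb}{\beta}
\newcommand{\ze}{\varepsilon}
\newcommand{\zS}{\Sigma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}{Definition}
\newenvironment{pf}{\noindent Proof.}{}

\begin{document}
\title{A cluster expansion formula (small denominator case)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Schiffler's expansion formula from type $A$ to cluster algebras with an arbitrary skew-symmetrizable exchange matrix. The formula holds in any seed, for every cluster monomial whose denominator in that seed is squarefree or, more generally, is bounded by the entries of the exchange matrix. It is a positive sum over paths that depend only on the exchange matrix and the $g$-vector. We deduce that an $F$-polynomial has all coefficients in $\{0,1\}$ if and only if the denominator is squarefree, and that it then enumerates the order ideals of an explicit poset. We also prove the quantum version of the formula.
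\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

In \cite{S}, Schiffler expanded every cluster variable of the Ptolemy algebra, in every seed, as a sum over $T$-paths on a triangulated polygon. In these expansions the denominator is squarefree and no Laurent monomial occurs twice.

We show that a condition on the denominator is all that such a formula needs. Take any seed of any cluster algebra with a skew-symmetrizable exchange matrix $B=(b_{jk})$, and let $z$ be a cluster monomial with denominator $x_1^{d_1}\cdots x_n^{d_n}$. Call this denominator \emph{small} if $d_j\le|b_{jk}|$ whenever $b_{jk}\ne0$ and $d_k>0$. A squarefree denominator is always small. Our main result, Theorem \ref{main}, expands every $z$ with small denominator as a sum over \emph{$B$-paths}. These are words defined by two elementary conditions from $B$ and the $g$-vector of $z$.

As applications, we show that the $F$-polynomial of such a $z$ enumerates the order ideals of an explicit poset (Theorem \ref{poset}), and we determine all cluster monomials whose $F$-polynomial is multiplicity-free (Corollary \ref{free}). The formula also holds in quantum cluster algebras (Theorem \ref{quantum}).

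Earlier extensions of Schiffler's formula treat particular families. They include surfaces \cite{ST,MSW}, orbifolds \cite{BKKOY}, quantum cluster algebras of unpunctured surfaces \cite{H} and graph LP algebras \cite{BCKZ}; for polygons in higher rank, see \cite{DI}. There are also perfect matching formulas for the octahedron recurrence \cite{Sp}, for twisted Pl\"ucker coordinates \cite{MS} and for plane bipartite graphs \cite{MMSV}. The variables in these last three papers have squarefree denominators, so Theorem \ref{main} applies to all of them.

The formulas known for general $B$ are of another kind. They involve Euler characteristics of quiver Grassmannians \cite{DWZ} (for $B$ skew-symmetric), the wall functions of a scattering diagram \cite{GHKK}, or sums with signs \cite{G}. When $B$ is skew-symmetric and the $F$-polynomial has degree at most one in each variable, a formula by order ideals follows from \cite{DWZ}. A squarefree denominator does not imply this degree bound, see \cite{FK} and Example \ref{ex wild}.

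Our paths are modelled on the Frenkel--Mukhin algorithm for $q$-characters \cite{FM} and on heaps of minuscule elements \cite{V,St}. Identifying an element by its support is an idea used in rank two in \cite{SZ,LLZ}, and Lemma \ref{val} is an elementary instance of the valuative independence of \cite{CMMM}. We use the positivity theorem of \cite{LS,GHKK} and do not reprove it.

We do not obtain a formula for arbitrary denominators. Remark \ref{D4} shows that a formula by order ideals can fail as soon as the bound on one $d_j$ is exceeded by one.

\section{Cluster expansions with small denominators}

Throughout, $B=(b_{jk})$ is a skew-symmetrizable integer $n\times n$ matrix. In particular $b_{kk}=0$, and $b_{jk}>0$ if and only if $b_{kj}<0$. Two indices $j,k$ are \emph{adjacent} if $b_{jk}\neq0$, and a set of indices is \emph{independent} if no two of its elements are adjacent. Unit vectors are denoted by $\ze_k$.

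\subsection{The cluster algebra}

Let $\zS$ be a seed with exchange matrix $B$ and cluster $\{x_1,\ldots,x_n\}$. Unless stated otherwise, we use principal coefficients $y_1,\ldots,y_n$ at $\zS$. Put $\hat y_k=y_k\prod_jx_j^{b_{jk}}$. Mutation in direction $k$ replaces $x_k$ by
\begin{equation}\label{exch}
x_k'=x_k^{-1}M_k\,(1+\hat y_k),\qquad M_k=\prod_jx_j^{\max(0,-b_{jk})}.
\end{equation}
A \emph{cluster monomial} is a product of cluster variables from one cluster. We need three known facts.

\begin{itemize}
\item[(F1)] Every cluster monomial has the form $z=x^gF_z(\hat y_1,\ldots,\hat y_n)$, where $g\in\ZZ^n$ is its \emph{$g$-vector} and $F_z$ is a polynomial with constant term $1$. See \cite[Proposition 5.6, Corollary 6.3]{FZ4} and \cite[Corollary 5.5]{GHKK}.
\item[(F2)] Every cluster monomial is a Laurent polynomial with non-negative integer coefficients in every seed \cite{LS}, \cite[Theorem 4.10]{GHKK}.
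\item[(F3)] Let $\UU$ be the ring of elements that are Laurent polynomials in every seed, with frozen variables inverted. An element belongs to $\UU$ as soon as it is a Laurent polynomial in $\zS$ and in the $n$ neighbouring seeds. This holds for any coefficients of geometric type whose extended exchange matrix has rank $n$ \cite[Corollary 1.9]{BFZ}.
\end{itemize}

For a non-zero Laurent polynomial $h$ in $\zS$, let $-d_k(h)$ be the smallest exponent of $x_k$ in a term of $h$.

\begin{definition}
The denominator of $h$ is \emph{squarefree} if $d_k(h)\le1$ for all $k$. It is \emph{small} if $d_j(h)\le|b_{jk}|$ whenever $j$ and $k$ are adjacent and $d_k(h)>0$.
\end{definition}

\subsection{$B$-paths}

Fix $g\in\ZZ^n$, and put $m(e)=g+Be$ for $e\in\ZZ^n$, so that $x^g\hat y^e=x^{m(e)}y^e$. A \emph{word} is a possibly empty sequence of \emph{steps}
\[\za=(k_1,a_1)(k_2,a_2)\cdots(k_\ell,a_\ell),\]
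where $k_s\in\{1,\ldots,n\}$ and $a_s$ is a positive integer. Define
\[e(\za)=\sum_s a_s\ze_{k_s},\qquad m(\za)=m(e(\za)),\qquad
r_s=-g_{k_s}-\sum_{p<s}b_{k_sk_p}a_p .\]
Thus $-r_s$ is the exponent of $x_{k_s}$ just before step $s$, and also just after it.

\begin{definition}
A \emph{$B$-path} starting at $g$ is a word such that
\begin{itemize}
\item[\textup{(P1)}] $a_s\le r_s$ for every $s$.
\item[\textup{(P2)}] If $p<s$ and $k_p\ge k_s$, then at least one of $k_p,\ldots,k_{s-1}$ is adjacent to $k_s$.
\end{itemize}
The set of these paths is denoted by $\PP_B(g)$.
\end{definition}

In other words, we start from the monomial $x^g$, and whenever $x_k$ has exponent $-r<0$ we may multiply by $\hat y_k^{\,a}$ with $1\le a\le r$. An index can be used again only after an adjacent index has been used, and steps that do not affect each other are sorted. The weight of a path is
\begin{equation}\label{weight}
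x(\za)=x^{m(\za)}\,y^{e(\za)}\prod_{s}\binom{r_s}{a_s}.
\end{equation}

We say that $k$ is \emph{open} after a word $\za$ if $m_k(\za)<0$ and, in addition, either $k$ does not occur in $\za$ or its last occurrence is followed later by an adjacent index. Let $O(\za)$ be the set of open indices.

\subsection{Expansion formula}

\begin{thm}\label{main}
Let $z$ be a cluster monomial with $g$-vector $g$. If the denominator of $z$ is small, then $\PP_B(g)$ is finite and
\begin{equation}\label{formula}
z=\sum_{\za\in\PP_B(g)}x(\za).
\end{equation}
Conversely, if $\PP_B(g)$ is finite and the sum in \textup{(\ref{formula})} has small denominator, then so does $z$, and \textup{(\ref{formula})} holds.
\end{thm}

\begin{rem}\textup{By the second statement, the hypothesis can be tested on the paths themselves. No mutation sequence leading to $z$ is needed.}
\end{rem}

\begin{rem}\textup{For coefficients in an arbitrary semifield $\mathbb P$, divide the right-hand side of (\ref{formula}) by $F_z|_{\mathbb P}(y_1,\ldots,y_n)$, see \cite[Corollary 6.3]{FZ4}. By (F2), no terms cancel under this specialization, so the denominator does not depend on the coefficients.}
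\end{rem}

\begin{rem}\textup{All cluster variables of the Ptolemy algebra have squarefree denominators in all seeds, so Theorem \ref{main} covers every case of \cite{S}. Distinct $T$-paths have distinct weights, and hence comparing terms gives a weight-preserving bijection between $T$-paths and $B$-paths.}
\end{rem}

Theorem \ref{main} is proved in section \ref{sect proof}. In the examples, we abbreviate the step $(k,1)$ to $k$.

\begin{example}\textup{In the octagon example of \cite{S}, for one of the two orientations of the polygon, we have $g=(-1,0,1,0,-1)$ and
\[\hat y_1=\frac{x_2x_7}{x_3x_8},\qquad \hat y_3=\frac{x_1x_5}{x_2x_4},\qquad \hat y_5=\frac{x_4x_{11}}{x_3x_{12}}.\]
The $B$-paths are $\emptyset,\ 1,\ 5,\ 15,\ 153$. They give
\[x_M=\frac{x_3x_8x_{12}}{x_1x_5}\,\bigl(1+\hat y_1+\hat y_5+\hat y_1\hat y_5+\hat y_1\hat y_3\hat y_5\bigr),\]
whose terms are the weights of the five $T$-paths.}
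\end{example}

\begin{example}\label{ex wild}\textup{For $p\ge1$, let
\[B=\begin{pmatrix}0&p+1&-p\\-p-1&0&p\\1&-1&0\end{pmatrix}.\]
If $p\ge2$, this matrix is neither skew-symmetric nor of finite mutation type. Mutating in the directions $3,1,2$ produces
\[z=\frac{y_1y_3x_3+(x_1^p+y_3x_2^p)(x_2+y_1y_2y_3x_1)}{x_1x_2x_3},\qquad g=(p-1,0,-1).\]
The $B$-paths are $\emptyset,\ 3,\ 31,\ 312,\ 3123$. Their vectors $m(\za)$ are
\[(p-1,0,-1),\quad(-1,p,-1),\quad(-1,-1,0),\quad(p,-1,-1),\quad(0,p-1,-1).\]
The index $3$ is used twice in the last path, although $d_3(z)=1$.}
\end{example}

\begin{example}\textup{Let $n=2$, $b_{12}=b>0$ and $b_{21}=-c<0$. Mutating in the directions $1,2$ produces a variable $z$ with $g=(-b,bc-1)$ and with the small denominator $x_1^bx_2$. The $B$-paths are $\emptyset$, the single steps $(1,a)$ with $1\le a\le b$, and $(1,b)(2,1)$. Hence $F_z=(1+y_1)^b+y_1^by_2$.}
\end{example}

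\subsection{Multiplicities}\label{sect mult}

Suppose that $z$ has small denominator. Starting from the empty word, choose any open index $k$, append the step $(k,-m_k)$, and repeat. We shall see that this stops at a word
\[\omega=(k_1,r_1)\cdots(k_\ell,r_\ell)\]
after which no index is open. Let $H$ be the set of pairs $(s,i)$ with $1\le s\le\ell$ and $1\le i\le r_s$. Give it the partial order generated by
\[(p,i)<(s,i')\quad\text{if $p<s$ and $k_p$ is adjacent to $k_s$.}\]

\begin{thm}\label{poset}
If $z$ has small denominator, then
\[F_z=\sum_{I}\ \prod_{(s,i)\in I}y_{k_s},\]
where $I$ runs over the order ideals of $H$. Moreover, distinct $B$-paths $\za$ have distinct vectors $e(\za)$. Thus the non-zero coefficients of $F_z$ are the products of binomial coefficients in \textup{(\ref{weight})}.
\end{thm}

We can now say exactly how far the multiplicity one property of \cite{S} extends.

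\begin{cor}\label{free}
For any cluster monomial $z$ and any seed, the following are equivalent.
\begin{itemize}
\item[\textup{(a)}] The denominator of $z$ is squarefree.
\item[\textup{(b)}] Every coefficient of $F_z$ is $0$ or $1$.
\item[\textup{(c)}] The set $\PP_B(g)$ is finite, and $m_k(\za)\ge-1$ for all $\za\in\PP_B(g)$ and all $k$.
\end{itemize}
In this case the exponent vectors of $F_z$ form a distributive lattice under componentwise maximum and minimum.
\end{cor}

\begin{rem}\label{D4}\textup{In type $D_4$, the representation given by three distinct lines in a plane corresponds to a cluster variable with denominator $x_0^2x_1x_2x_3$, where $0$ is the central vertex. By \cite{DWZ}, its $F$-polynomial is
\[(1+y_0)^2+y_0(1+y_0)(y_1+y_2+y_3)+y_0^2(y_1y_2+y_1y_3+y_2y_3+y_1y_2y_3).\]
This does not enumerate the order ideals of any poset labelled by $0,1,2,3$. Such a poset would have exactly two minimal elements, both labelled $0$. Each of its three other elements would lie above one of these and above nothing else. Two of them would lie above the same one, producing a term $y_0y_iy_j$ with $1\le i<j\le3$, and there is no such term.}
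\end{rem}

\subsection{Quantum positivity}

We follow \cite{BZ}. Let $\tilde B$ be an $N\times n$ integer matrix with principal part $B$ and columns $b^1,\ldots,b^n$. Let $\Lambda$ be a skew-symmetric integer matrix with $\tilde B^T\Lambda=(D\mid0)$, where $D$ is diagonal with positive entries $\delta_1,\ldots,\delta_n$. Then $\tilde B$ has rank $n$. The quantum torus $\TT$ has a basis $X^u$, $u\in\ZZ^N$, over $R=\ZZ[q^{\pm1/2}]$, with $X^uX^v=q^{\Lambda(u,v)/2}X^{u+v}$.

Quantum cluster monomials are normalized to be fixed by the bar involution, which fixes each $X^u$ and inverts $q^{1/2}$. We write $\qbin{r}{a}_k$ for the bar-invariant Gaussian binomial coefficient in $q^{\delta_k/2}$.

At $q^{1/2}=1$, a quantum cluster monomial $Z$ becomes a cluster monomial $z=x^{\tilde g}F_z(x^{b^1},\ldots,x^{b^n})$, where the first $n$ coordinates of $\tilde g\in\ZZ^N$ form the $g$-vector $g$.

\begin{thm}\label{quantum}
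If $z$ has small denominator, then
\[Z=\sum_{\za\in\PP_B(g)}\ \prod_s\qbin{r_s}{a_s}_{k_s}\ X^{\tilde g+\tilde Be(\za)}.\]
In particular, the coefficients of $Z$ lie in $\ZZ_{\ge0}[q^{\pm1/2}]$.
\end{thm}

Quantum positivity was proved for skew-symmetric $B$ in \cite{D} and in rank three in \cite{T}. Neither result is used here.

\section{Proof of Theorem \ref{main}}\label{sect proof}

We show that the path sum lies in $\UU$, that each of its monomials occurs in $z$, and that these two properties force equality.

Call a word \emph{legal} if it satisfies (P1) and any two occurrences of an index are separated by an adjacent index. Every $B$-path is legal, and we use (\ref{weight}) for all legal words. A \emph{commutation} exchanges two consecutive steps whose indices are distinct and not adjacent. It does not change the number $r_s$ attached to any step, and it preserves legality, $x(\za)$ and $O(\za)$. Two words are \emph{equivalent} if they are related by commutations. The first lemma is the lexicographic normal form of \cite{AK}.

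\begin{lem}\label{normal}
Every equivalence class of legal words contains exactly one $B$-path.
\end{lem}

\begin{pf}
Steps with the same index keep their relative order, so a word is determined within its class by its sequence of indices. We show that $\za$ satisfies (P2) if and only if this sequence is lexicographically smallest in the class.

Suppose that (P2) fails for $p<s$. None of $k_p,\ldots,k_{s-1}$ is adjacent to $k_s$, and by legality none equals $k_s$. Moving step $s$ to position $p$ gives a smaller sequence.

Conversely, let $\za'$ be a smaller word in the class, and let $p$ be the first position where the two differ. Step $p$ of $\za'$ is step $s$ of $\za$ for some $s>p$, and $k_s<k_p$. It has been moved past the steps $p,\ldots,s-1$ of $\za$, so its index is adjacent to none of theirs. Thus (P2) fails.
\qed
\end{pf}

\begin{lem}\label{open}
Let $\zb$ be a legal word.
\begin{itemize}
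\item[\textup{(a)}] The word $\zb(k,a)$ is legal if and only if $k\in O(\zb)$ and $1\le a\le-m_k(\zb)$.
\item[\textup{(b)}] If $j\ne k$ are not adjacent, then appending a step $(j,a)$ changes neither $m_k$ nor whether $k$ is open.
\item[\textup{(c)}] Fix $k$ and $r>0$. The classes of legal words with $m_k=-r$ are partitioned into strings
\[\gamma,\quad\gamma(k,1),\quad\ldots,\quad\gamma(k,r),\qquad\text{where }k\in O(\gamma).\]
\end{itemize}
\end{lem}

\begin{pf}
Parts (a) and (b) restate the definitions. For (c), let $\za$ be legal with $m_k(\za)=-r$. If $k$ is open, then $\za$ begins a string. Otherwise $k$ occurs in $\za$, and its last occurrence can be moved to the end. So $\za$ is equivalent to a legal word $\gamma(k,a)$, with $m_k(\gamma)=-r$. Deleting the last step with index $k$ respects equivalence. Hence $a$ and the class of $\gamma$ are determined by the class of $\za$.
\qed
\end{pf}

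\begin{lem}\label{upper}
If $\PP_B(g)$ is finite, then $P=\sum_{\za\in\PP_B(g)}x(\za)$ belongs to $\UU$.
\end{lem}

\begin{pf}
By Lemma \ref{normal}, we may sum over classes of legal words. Fix $k$. By (\ref{exch}), a term in which $x_k$ has non-negative exponent is a Laurent polynomial in the seed mutated at $k$. The other terms form the strings of Lemma \ref{open}(c). The sum over a string is $x(\gamma)(1+\hat y_k)^r$, which is an integer multiple of a Laurent monomial in the mutated seed. Now apply (F3).
\qed
\end{pf}

The next two lemmas compare a cluster monomial $z$ with other elements of $\UU$. In both, $\zS'$ denotes a seed in which $z$ is a monomial.

\begin{lem}\label{dom}
Take any coefficients of geometric type. If $h\in\UU$ and all exponent vectors of $h$ in $\zS$ lie in the Newton polytope of $z$, then $h$ is a constant multiple of $z$.
\end{lem}

\begin{pf}
Give positive real values to the cluster variables and frozen variables of $\zS'$. The exchange relations then give positive values to the variables of $\zS$. A monomial whose exponent lies in the Newton polytope of $z$ is a weighted geometric mean of monomials of $z$, so by (F2) its value is at most that of $z$. Therefore $h/z$, which is a Laurent polynomial in $\zS'$, is bounded on the positive orthant.

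Such a Laurent polynomial is constant. Otherwise its Newton polytope has a vertex at which some linear form $w$ attains a unique and positive maximum. Substituting $t^{w_i}$ for the $i$-th variable and letting $t\to\infty$ then gives unbounded values.
\qed
\end{pf}

\begin{lem}\label{val}
Let $h\in\UU$, and suppose that every term of $h-z$ in $\zS$ has positive total degree in $y_1,\ldots,y_n$. Then $d_k(z)\le d_k(h)$ for all $k$.
\end{lem}

\begin{pf}
Call a valuation $v$ of the ambient field, trivial on $\mathbb Q$, \emph{monomial} in a seed if its value on any Laurent polynomial in that seed is the minimum of its values on the terms.

This property is preserved by mutation. Indeed, let $v$ be monomial in a seed containing $u$, and let $uu'=E$ be the exchange relation. Consider a finite sum $f=\sum_i f_i\,u'^{\,i}$, where the $f_i$ are Laurent polynomials in the remaining variables. For large $L$, the element $E^Lf=\sum_if_iE^{L+i}u^{-i}$ is a Laurent polynomial in the first seed, and its summands involve different powers of $u$. Hence $v(f)=\min_iv(f_i\,u'^{\,i})$, as required.

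First let $v$ be the smallest total $y$-degree in $\zS$. It is monomial in $\zS'$, and it vanishes on all cluster variables by (F1). So every term of $h-z$ in $\zS'$ has positive total $y$-degree. It follows that $z$ is one of the terms of $h$ in $\zS'$.

Now let $v$ be the smallest exponent of $x_k$ in $\zS$. This valuation is also monomial in $\zS'$, so $v(h)\le v(z)$, which is the claim.
\qed
\end{pf}

Write $z=\sum_e c(e)\,x^g\hat y^e$. Let $A$ be an independent set and let $e\in\ZZ^n$ satisfy $\rho_k:=-m_k(e)>0$ for all $k\in A$. Let $z_{A,\rho}$ be the sum of those terms of $z$ in which $x_k$ has exponent $-\rho_k$ for every $k\in A$. We define $c_A(e)$ to be the coefficient of $x^g\hat y^e$ in
\begin{equation}\label{quot}
z_{A,\rho}\Big/\prod_{k\in A}(1+\hat y_k)^{\rho_k}.
\end{equation}
In particular $c_\emptyset=c$.

\begin{lem}\label{cube}
\begin{itemize}
\item[\textup{(a)}] The quotient \textup{(\ref{quot})} is a Laurent polynomial, and $0\le c_A(e)\le c(e)$.
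\item[\textup{(b)}] If $A_0\subseteq A$, then
\[c_{A_0}(e)=\sum_{u}\ c_A(e-u)\prod_{k\in A\setminus A_0}\binom{\rho_k}{u_k},\]
where $u$ runs over the non-negative integer vectors supported on $A\setminus A_0$.
\end{itemize}
\end{lem}

\begin{pf}
Since $A$ is independent, mutating once at each element of $A$ produces the variables $x_k'$ of (\ref{exch}). Moreover, for $k\in A$, neither $M_k$ nor $\hat y_k$ involves a variable $x_j$ with $j\in A$. Expand $z$ in the mutated seed and compare degrees in these variables. This gives
\[z_{A,\rho}=f\prod_{k\in A}(x_k')^{\rho_k},\]
where $f$ is a Laurent polynomial in the unmutated and frozen variables. Its coefficients are non-negative by (F2). Thus (\ref{quot}) equals $f\prod_{k\in A}(M_k/x_k)^{\rho_k}$, and $c_A(e)\ge0$. Multiplication by $\prod_k(1+\hat y_k)^{\rho_k}$ can only increase non-negative coefficients, so $c_A(e)\le c(e)$.

For (b), take the quotient belonging to $A_0$ and extract its part of degree $-\rho_k$ in $x_k$ for all $k\in A\setminus A_0$. This part is the quotient belonging to $A$ multiplied by $\prod_{k\in A\setminus A_0}(1+\hat y_k)^{\rho_k}$.
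\qed
\end{pf}

If the denominator of $z$ is small, then
\begin{equation}\label{star}
c(e)\ne0,\quad j\text{ adjacent to }k,\quad m_k(e)<0
\qquad\Longrightarrow\qquad m_j(e)\ge-|b_{jk}|.
\end{equation}
Indeed, $d_k(z)>0$ in this situation, so $m_j(e)\ge-d_j(z)\ge-|b_{jk}|$. This is the only use of smallness in the proof of (\ref{formula}).

\begin{lem}\label{key}
Assume \textup{(\ref{star})}. If $\za$ is legal and $A\subseteq O(\za)$ is independent, then $c_A(e(\za))>0$. In particular $c(e(\za))>0$.
\end{lem}

\begin{pf}
We use induction on the number of steps. Let $\za$ be empty. For a non-negative vector $u\ne0$ supported on $A$, we have $c(-u)=0$, and hence $c_A(-u)=0$. Lemma \ref{cube}(b) with $A_0=\emptyset$ gives $c_A(0)=c(0)=1$.

Now let $\za=\zb(j,a)$ and $e=e(\za)$. Then $j$ is not open after $\za$, so $j\notin A$. Also $m_j(e)=m_j(\zb)\le-a<0$. Let $A_0$ consist of the elements of $A$ that are not adjacent to $j$. By Lemma \ref{open}, the independent set $A_0\cup\{j\}$ is contained in $O(\zb)$. By induction,
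\[c_{A_0\cup\{j\}}(e-a\ze_j)>0 .\]
Applying Lemma \ref{cube} to $A_0\subset A_0\cup\{j\}$, we obtain $c(e(\zb))>0$ and $c_{A_0}(e)>0$.

Let $k\in A\setminus A_0$. If $b_{kj}>0$, then
\[m_k(\zb)=m_k(e)-a\,b_{kj}<-|b_{kj}|,\]
while $m_j(\zb)<0$. This contradicts (\ref{star}) at $e(\zb)$. Therefore $b_{kj}<0$, and so $b_{jk}>0$, for every $k\in A\setminus A_0$.

Let $u\ne0$ be non-negative and supported on $A\setminus A_0$, and choose $k$ with $u_k>0$. Since $A$ is independent, $m_k(e-u)=m_k(e)<0$. On the other hand,
\[m_j(e-u)=m_j(e)-\sum_{i\in A\setminus A_0}b_{ji}u_i<-|b_{jk}|.\]
By (\ref{star}) we have $c(e-u)=0$, and thus $c_A(e-u)=0$. In Lemma \ref{cube}(b) for $A_0\subseteq A$, only the term $u=0$ remains. Hence $c_A(e)=c_{A_0}(e)>0$.
\qed
\end{pf}

\noindent Proof of Theorem \ref{main}.
Suppose that $z$ has small denominator. By Lemma \ref{key}, the monomial $y^{e(\za)}$ occurs in $F_z$ for every legal word $\za$. This bounds $\sum_sa_s$, so there are only finitely many legal words. The path sum $P$ lies in $\UU$ by Lemma \ref{upper}, and each of its monomials occurs in $z$. By Lemma \ref{dom}, it is a constant multiple of $z$. The coefficient of $x^g$ is $1$ in both, so $P=z$.

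Conversely, suppose that $\PP_B(g)$ is finite and that $P$ has small denominator. Again $P\in\UU$, and all terms of $P-z$ have positive $y$-degree. Lemma \ref{val} gives $d_k(z)\le d_k(P)$ for all $k$. So the denominator of $z$ is small, and the first part applies.
\qed

\section{Proofs of the applications}

\noindent Proof of Theorem \ref{poset}.
The procedure in section \ref{sect mult} produces legal words, so it stops. By Lemma \ref{key}, condition (\ref{star}) applies to $e(\za)$ for every legal word $\za$.

First observe that $O(\za)$ is independent for every legal $\za$. Otherwise it contains $j,k$ with $b_{jk}<0$, and the legal word $\za(k,1)$ violates (\ref{star}).

Call $\varphi\in\ZZ^\ell$ \emph{admissible} if $0\le\varphi_s\le r_s$ for all $s$, and
\[\varphi_s>0,\quad p<s,\quad k_p\text{ adjacent to }k_s\qquad\Longrightarrow\qquad\varphi_p=r_p .\]
The same implication then holds when $k_p=k_s$, because an adjacent index occurs between these two steps of $\omega$. Let $\omega_\varphi$ be the word formed by the steps $(k_s,\varphi_s)$ with $\varphi_s>0$, in their given order. Before each of these steps, all earlier steps of $\omega$ with an adjacent index have been taken in full. So $\omega_\varphi$ is legal, and its steps carry the same numbers $r_s$ as in $\omega$. Steps with the same index are filled from left to right, so $e(\omega_\varphi)$ determines $\varphi$.

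We claim that every legal word is equivalent to some $\omega_\varphi$. By induction on the number of steps, it suffices to consider a legal word $\omega_\varphi(k,a)$.

Call $s$ \emph{partial} if $0<\varphi_s<r_s$. No later step of $\omega_\varphi$ then has an index adjacent or equal to $k_s$. Thus $m_{k_s}(\omega_\varphi)=-r_s<0$, the index $k_s$ is not open, and both vectors $\varphi\pm\ze_s$ are admissible. In particular $k_s\ne k$. Nor is $k_s$ adjacent to $k$: otherwise one of the words $\omega_{\varphi\pm\ze_s}$ would have $m_{k_s}<0$ and $m_k<-|b_{kk_s}|$, contrary to (\ref{star}).

Let $\psi$ be obtained from $\varphi$ by raising every partial entry $\varphi_s$ to $r_s$. It is admissible. By the previous paragraph, $k$ is open after $\omega_\psi$, with the same value of $m_k$. The word $\omega$ is equivalent to $\omega_\psi\eta$, where $\eta$ lists the remaining steps of $\omega$ in order.

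Read $\eta$ from left to right. As long as the next index differs from $k$, it is open together with $k$, and hence is not adjacent to $k$. So $k$ stays open and $m_k$ does not change. Since $O(\omega)$ is empty, we must reach a step with index $k$, say step $s$ of $\omega$. Then $r_s=-m_k(\omega_\varphi)\ge a$.

Every step $p<s$ with $k_p$ adjacent to $k$ belongs to $\omega_\psi$ and is not partial. Therefore $\varphi+a\ze_s$ is admissible. Since $\varphi_s=0$, no step $p>s$ used by $\varphi$ has an index adjacent or equal to $k$. So $\omega_{\varphi+a\ze_s}$ is equivalent to $\omega_\varphi(k,a)$, which proves the claim.

By Lemma \ref{normal}, the $B$-paths are in bijection with the admissible vectors, and they have distinct vectors $e(\za)$. Theorem \ref{main} now reads
\[F_z=\sum_{\varphi}\ \prod_s\binom{r_s}{\varphi_s}y_{k_s}^{\varphi_s}.\]
A subset $I$ of $H$ is an order ideal exactly when the numbers $\varphi_s=\#\{i:(s,i)\in I\}$ form an admissible vector. Each such vector comes from $\prod_s\binom{r_s}{\varphi_s}$ subsets.
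\qed

\noindent Proof of Corollary \ref{free}.
Conditions (a) and (c) are equivalent by Theorem \ref{main}. If they hold, then all $r_s$ equal $1$, and Theorem \ref{poset} gives (b). The elements of $H$ with a given index then form a chain. Hence union and intersection of order ideals correspond to the componentwise maximum and minimum of exponent vectors.

If (a) fails, then $z$ has a term in which some $x_k$ has exponent $-r\le-2$. By Lemma \ref{cube}(a), the sum of the terms with this exponent is $(1+\hat y_k)^r$ times a non-zero Laurent polynomial with non-negative integer coefficients. So $F_z$ has a coefficient of size at least $r$, and (b) fails.
\qed

\noindent Proof of Theorem \ref{quantum}.
Let $\TT_k$ be the quantum torus of the seed mutated at $k$, and put $\UU_q=\TT\cap\TT_1\cap\cdots\cap\TT_n$. By \cite[Theorem 5.1, Corollary 5.2]{BZ}, this ring contains $Z$ and lies in the quantum torus of every seed. By the definition of mutation in \cite[section 4]{BZ}, the normalized monomials of $\TT_k$ with exponent $r\ge0$ in the new variable are the elements
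\begin{equation}\label{string}
\sum_{a=0}^r\qbin{r}{a}_kX^{u+ab^k},\qquad u\in\ZZ^N,\quad u_k=-r.
\end{equation}
Symmetrically, $X^u\in\TT_k$ when $u_k\ge0$. Comparing degrees in the $k$-th variable gives a criterion: an element of $\TT$ lies in $\TT_k$ if and only if, for each $r>0$, its part of degree $-r$ is an $R$-linear combination of the elements (\ref{string}).

The criterion has three consequences.
\begin{itemize}
\item[(i)] The sum $P_q$ in the theorem lies in $\UU_q$, by Lemmas \ref{normal} and \ref{open}(c).
\item[(ii)] Setting $q^{1/2}=1$ maps $\UU_q$ into the ring $\UU$ belonging to $\tilde B$, by (F3).
\item[(iii)] If $Y\in\TT$ and $(q^{1/2}-1)Y\in\UU_q$, then $Y\in\UU_q$. Indeed, identify the span of the monomials on a line $u+\ZZ b^k$ with $R[t^{\pm1}]$. The criterion asks for divisibility by $\sum_a\qbin{r}{a}_kt^a$. This polynomial is monic with constant term $1$, so the quotient ring is a free $R$-module.
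\end{itemize}

Next we show that the exponents of $Z$ lie in the Newton polytope of $z$. Order $\ZZ^N$ by a linear form that is injective on it. Leading coefficients in $\TT$ are multiplicative up to powers of $q^{1/2}$. In a quantum exchange relation, the product of the old and the new variable is a sum of two monomials in the other variables, with powers of $q^{1/2}$ as coefficients. By induction on the number of mutations, the leading coefficient of every quantum cluster monomial is therefore positive at $q^{1/2}=1$. Each vertex of the Newton polytope of $Z$ is the leading exponent for some such order, so it occurs in $z$.

Let $\lambda\in R$ be the coefficient of $X^{\tilde g}$ in $Z$. In $P_q$ this coefficient is $1$, because $\tilde B$ has rank $n$. Suppose that $Z-\lambda P_q\ne0$. Divide it by the largest possible power of $q^{1/2}-1$, and then set $q^{1/2}=1$. By (i)--(iii), we obtain a non-zero element $h\in\UU$. Its exponents lie in the Newton polytope of $z$, by the previous paragraph and Theorem \ref{main}. Lemma \ref{dom} shows that $h$ is a multiple of $z$. But the coefficient of $x^{\tilde g}$ in $h$ is zero, a contradiction.

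Thus $Z=\lambda P_q$. In a seed in which $Z$ is a monomial, $P_q$ is a Laurent polynomial over $R$, so $\lambda$ is a unit of $R$. Finally, $\lambda$ is bar-invariant and equals $1$ at $q^{1/2}=1$. Hence $\lambda=1$.
\qed

\end{document}
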